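# Purity Results on Wild Ramification

Claude

*Autonomous unpublished manuscript*

Let $\ell$ be a prime and let $\Lambda$ be a finite field of characteristic $\ell$. Let $S$ be an excellent Noetherian scheme on which $\ell$ is invertible. Let $X\to S$ be a separated smooth morphism of finite type and relative dimension $1$. Let $Z\subset X$ be a closed subscheme which is finite and flat over $S$, and let $\mathcal F$ be a locally constant sheaf of $\Lambda$-vector spaces of rank $r\ge 1$ on $U=X\setminus Z$.

Let $\bar s$ be a geometric point above $s\in S$ and let $x\in Z_{\bar s}$. The upper numbering filtration of the inertia group at $x$ attaches to $\mathcal F|_{U_{\bar s}}$ its slopes
$$\lambda_1(x)\ge\lambda_2(x)\ge\cdots\ge\lambda_r(x)\ge 0.$$
They are rational numbers, and they vanish in characteristic $0$. For $0\le j\le r$ put
$$\mathrm{sw}_j(x)=\lambda_1(x)+\cdots+\lambda_j(x),\qquad c_j(x)=j+\mathrm{sw}_j(x),\qquad N_j(s)=\sum_{x\in Z_{\bar s}}c_j(x).$$
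Thus $\mathrm{sw}_r(x)$ is the Swan conductor. We call $j\ge1$ a **break index** at $x$ if $j=r$ or $\lambda_j(x)>\lambda_{j+1}(x)$.

The **Newton polygon** $NP(s)$ is the concave polygon through the points $(j,N_j(s))$. For a polygon $\nu$, and for a point $Q=(a,b)$ with $a\in\{1,\dots,r\}$, we define
$$S_\nu=\{s\in S\mid NP(s)=\nu\},$$
$$S_Q=\{s\in S\mid N_a(s)=b\text{ and }a\text{ is a break index at every }x\in Z_{\bar s}\}.$$
If $Z$ is a section, then $S_Q$ is the locus where $Q$ is a break point of the Newton polygon. For any $Z$, the sets $S_{(r,b)}$ are the level sets of $N_r$.

Example: Let $S=\operatorname{Spec}k[s_1,s_2]$, where $k$ is a field of characteristic $p$. Let $X$ be the affine line over $S$ with coordinate $z$, and let $Z=\{z=0\}$. Take for $\mathcal F$ the sum of Artin–Schreier sheaves $\mathcal L_\psi(s_1/z)\oplus\mathcal L_\psi(s_2/z)$. Then $S_{(2,4)}$ is the complement of the two axes, and $S_{(1,2)}$ is the union of the axes minus the origin. Both are affine. The level set $\{N_1=2\}$ is the punctured plane, which is not affine.

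**Theorem 1 (Deligne–Laumon, [La81, Théorème 2.1.1])** *The function $N_r$ is constructible and lower semicontinuous. If it is locally constant, then the extension of $\mathcal F$ by zero to $X$ is universally locally acyclic over $S$.*

For meromorphic connections on complex relative curves, André proved the semicontinuity of both the irregularity and the Poincaré–Katz rank [An07]. The counterpart of the second result would be the semicontinuity of $N_1$. This question is raised in the introduction of [Hu23] and answered there in equal characteristic.

**Theorem 2 (H. Hu, [Hu23, Theorem 7.2])** *If $S$ is an $\mathbb F_p$-scheme, then $N_1$ is constructible and lower semicontinuous.*

Hu and Teyssier proved a version of Theorem 2 in higher relative dimension, again in characteristic $p$ [HT25]. These results do not describe the locus along which the ramification drops.

**Three notions of purity:**

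Let $W\subset S$ be a reduced locally closed subscheme with reduced closure $\overline W$. We use the terminology of [Va06] and [Li14].

- $W$ is **weakly pure** if all irreducible components of $\overline W\setminus W$ have codimension $1$ in $\overline W$.
- $W$ is **pure** if the morphism $W\to S$ is affine.
- $W$ is **strongly pure** if, locally on $\overline W$, it is the non-vanishing locus of one function.

Each condition implies the preceding one, cf. [EGA, IV, 21.12.7]. For the slopes of Frobenius the following is known.

**Theorem 3 (de Jong–Oort, Vasiu, Yang, Li)** *For an $F$-crystal over a reduced Noetherian $\mathbb F_p$-scheme, the Newton strata are weakly pure [JO00, Theorem 4.1] and in fact pure [Va06, Theorem 6.1]. The locus where the Newton polygon has a given break point is weakly pure [Ya10, Theorem 1.1] and in fact pure [Li14, Theorem 5].*

We answer Hu's question in mixed characteristic, extend the answer to the whole polygon, and prove the analogue of Theorem 3 for wild ramification. The base may be singular and the points of $Z$ may collide.

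**Theorem 4** *Let $S$, $X$, $Z$ and $\mathcal F$ be as above.*

*(a) For every $j$, the function $N_j$ is constructible and lower semicontinuous.*

*(b) Every $S_Q$ and every $S_\nu$ is locally closed and pure in $S$. In particular, the level sets of the Deligne–Laumon function $N_r$ are affine over $S$.*

*(c) If $S$ is normal and integral, then those $S_Q$ and $S_\nu$ which contain the generic point are strongly pure.*

The example shows that the condition on break indices cannot be dropped from the definition of $S_Q$.

**Proof of Theorem 4:** On a finite cover of each integral subscheme of $S$, we will build a divisor from the leading coefficients of the ramification. Steps 1 to 4 compute its order at any valuation as the integral of a non-negative function. Step 5 deduces the theorem.

### Step 1. Depth functions.

Let $G=GL_r(\Lambda)$ and $V=\Lambda^r$. A **depth function** is a map $d:G\to[0,\infty]$, infinite exactly at $1$, such that $d(\sigma\sigma')\ge\min(d(\sigma),d(\sigma'))$. The sets $G_\tau(d)=\{d\ge\tau\}$ and $G_{\tau+}(d)=\{d>\tau\}$ are then subgroups.

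For $1\le i\le r$, let $\mu_i(d)$ be the largest $\tau\ge0$ with $\operatorname{codim}V^{G_\tau(d)}\ge i$, or $0$ if there is none. Put
$$\delta_i(d)=\sum_{\sigma\in G}\min(d(\sigma),\mu_i(d)),\qquad \Phi_j(d)=\delta_1(d)+\cdots+\delta_j(d).$$
The number $\mu_i(d)$ is the maximum of $0$ and of the numbers $\min_{\Sigma}d$, for $\Sigma\subset G$ with $\operatorname{codim}V^\Sigma\ge i$. Hence $\delta_i$ and $\Phi_j$ are continuous, homogeneous, piecewise linear functions of the values of $d$, with integer coefficients.

The basic example comes from a finite group acting generically freely on a smooth curve over an algebraically closed field. Let $y$ be a point with stabilizer $I$ and uniformizer $t$. Put $\iota_y(\sigma)=\operatorname{ord}_y(\sigma t-t)-1$ on $I$, and $\iota_y=0$ outside $I$. By the formula for the Herbrand function [Se79, IV, §3], the slopes of a representation at the image of $y$ are
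$$\lambda_i=\delta_i(\iota_y)/|I|.\tag{1}$$

We call $d$ **admissible** if there is a prime $p\ne\ell$ such that, for all $\tau>0$, the subgroup $G_{\tau+}(d)$ is normal in $G_\tau(d)$ with abelian quotient killed by $p$. We say that $d'$ **refines** $d$ if $d(\sigma)<d(\sigma')$ implies $d'(\sigma)<d'(\sigma')$.

**Lemma 1** *Let $d$ be admissible, let $P=G_{0+}(d)$ and let $q=\operatorname{codim}V^P$. There are linear forms*
$$L_i(d')=\sum_{\sigma\notin P}d'(\sigma)+\sum_{\sigma\in P\setminus1}n_{i,\sigma}\,d'(\sigma)\qquad(1\le i\le q),$$
*with $n_{i,\sigma}\in\mathbb Q$, $\sum_\sigma n_{i,\sigma}=|P|$ and $L_i(d)=\delta_i(d)$, which have the following property. For every depth function $d'$ refining $d$ and every $j\le q$,*
$$\Phi_j(d')\ge L_1(d')+\cdots+L_j(d'),$$
*and equality holds if $j=q$ or $\delta_j(d)>\delta_{j+1}(d)$.*

**Proof of Lemma 1:** Extend scalars to $\overline\Lambda$. Fix $\tau>0$ and write $H=G_\tau(d)$ and $H^+=G_{\tau+}(d)$. The indices with $\mu_i(d)=\tau$ form the block $\operatorname{codim}V^{H^+}<i\le\operatorname{codim}V^H$. Use them to label the non-trivial characters $\chi_i$ of $H/H^+$ in $V^{H^+}$, with multiplicities. Define
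$$L_i(d')=\sum_{\sigma\notin H}d'(\sigma)+\frac p{p-1}\sum_{\sigma\in H,\ \chi_i(\sigma)\ne1}d'(\sigma).$$
The coefficients on $P$ add up to $|P\setminus H|+|H|=|P|$.

Let $d'$ refine $d$. Then $H$ and $H^+$ occur in the filtration defined by $d'$. For a subgroup $H'$ between them, $\operatorname{codim}V^{H'}-\operatorname{codim}V^{H^+}$ is the number of $\chi_i$ which are non-trivial on $H'$. So the $\mu_i(d')$ in the block are, up to order, the numbers
$$m_i=\max\{d'(\sigma)\mid\sigma\in H,\ \chi_i(\sigma)\ne1\}.$$
Let $\sigma_0$ attain this maximum. Multiplication by $\sigma_0$ preserves the function $\min(d',m_i)$ and permutes the $p$ cosets of $\ker\chi_i$ in $H$ cyclically. On the $p-1$ non-trivial cosets this function equals $d'$, and it also equals $d'$ outside $H$. Therefore $\sum_{\sigma\in G}\min(d'(\sigma),m_i)=L_i(d')$.

Thus, in each block, the $\delta_i(d')$ are the $L_i(d')$ arranged in decreasing order. For $d'=d$ they are all equal. The lemma follows. $\blacksquare$

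### Step 2. Depths on a disc.

Let $K$ be an algebraically closed field, complete for a non-trivial real valuation $v$, with valuation ring $O$ and residue field $k$. Fix a morphism $\operatorname{Spec}O\to S$ and a point $x\in Z(k)$.

The points of the Berkovich curve $X_K^{\rm an}$ which reduce to $x$ form an open unit disc $D$. Let $\xi_0$ be its boundary point. Let $x_1,\dots,x_n$ be the points of $Z(K)$ in $D$. We have $n\ge1$, because $Z$ is finite and flat.

The bases of $\mathcal F$ form a $G$-torsor over $U$. Let $\pi:Y\to\overline{X}_K$ be the induced map between the smooth compactifications over $K$. Above $D\setminus\{x_1,\dots,x_n\}$ the group $G$ acts freely. We use three standard facts about analytic curves, cf. [BPR13] and [ABBR15, Theorem A and §4].

**(A1)** A type 2 point $y\in Y^{\rm an}$ defines a valuation $v_y$ on rational functions, with the same value group as $v$. Its valuation ring $O_y$ is the local ring of a smooth $O$-scheme at a generic point of the special fibre. Its residue field is the function field of a smooth projective $k$-curve $C_y$, whose closed points $w$ correspond to the branches at $y$. If $v_y(f)=0$, the valuation of $f$ has slope $\operatorname{ord}_w\tilde f$ along $w$. If this slope is $1$, then $f$ is a coordinate on a small annulus along $w$.

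**(A2)** The stabilizer $G_y$ acts transitively on the branches $w$ above a given branch at $\pi(y)$. The map $\pi$ multiplies lengths along $w$ by the order of the stabilizer $G_w$.

**(A3)** There is a finite set of type 2 points of $D$, called vertices, with the following property. Once the vertices and the $x_m$ are removed, $D$ is a disjoint union of open discs, finitely many open annuli, and one punctured disc around each $x_m$. The preimage of each piece is a disjoint union of pieces of the same kind.

We call the skeleta of the annuli and punctured discs **edges**. They form a finite tree with root $\xi_0$. The edges which lead to the $x_m$ have infinite length.

For a type 2 point $y$ put
$$d_y(\sigma)=\inf_{f\in O_y}v_y(\sigma f-f)\quad\text{if }\sigma\in G_y,\qquad d_y(\sigma)=0\quad\text{otherwise.}$$
Let $P=P_y$ be the kernel of the action of $G_y$ on $C_y$. It is contained in every $G_w$, and $d_y$ vanishes outside $P$. For $\sigma\in G_w\setminus P$, let $i_w(\sigma)=\operatorname{ord}_w(\sigma\tilde t-\tilde t)$, where $\tilde t$ is a uniformizer at $w$.

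**Lemma 2** *The function $d_y$ is an admissible depth function with $G_{0+}(d_y)=P$. Each $\sigma\in P\setminus1$ determines a non-zero rational vector field $\theta_\sigma$ on $C_y$, up to a scalar. Along a branch $w$, the function $y'\mapsto d_{y'}(\sigma)$ is continuous at $y$ and affine near $y$, with slope*
$$\dot d_w(\sigma)=\begin{cases}\operatorname{ord}_w\theta_\sigma-1,&\sigma\in P\setminus1,\\ i_w(\sigma)-1,&\sigma\in G_w\setminus P,\\ 0,&\sigma\notin G_w.\end{cases}$$

**Proof of Lemma 2:** Let $t\in O_y$ satisfy $d\tilde t\ne0$. By smoothness, $1\otimes t-t\otimes1$ generates the ideal of the diagonal of $O_y\otimes_OO_y$ locally at the closed point of the diagonal. So for $\sigma\in P$ every $\sigma f-f$ is divisible by $\sigma t-t$, and
$$d_y(\sigma)=v_y(\sigma t-t).\tag{2}$$
This number is positive, and it is finite for $\sigma\ne1$. Formula (2) also holds for any $\sigma\in G_y$ which moves $\tilde t$, since both sides then vanish. By continuity, it holds for analytic $t$ as well.

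Let $c\in K$ have valuation $\tau>0$. For $\sigma\in G_\tau(d_y)$, the reduction of $(\sigma-1)/c$ is a $k$-derivation of $k(C_y)$. This gives a homomorphism from $G_\tau(d_y)$ to the additive group of derivations, with kernel $G_{\tau+}(d_y)$. So $d_y$ is admissible, and $P=1$ if $\operatorname{char}k=0$. Taking $\tau=d_y(\sigma)$ defines $\theta_\sigma$.

Now let $\tilde t$ be a uniformizer at $w$, and let $y'$ lie on $w$ at small distance $\epsilon$ from $y$. Then $G_{y'}=G_w$, and a scalar multiple of $t$ reduces to a coordinate on $C_{y'}=\mathbb P^1$. By (2), we have $d_{y'}(\sigma)=v_{y'}(\sigma t-t)-\epsilon$ for $\sigma\in G_w$. We conclude by (A1). $\blacksquare$

For a type 2 point $\xi=\pi(y)$, put $\delta_i(\xi)=\delta_i(d_y)$ and $\Phi_j(\xi)=\Phi_j(d_y)$. These do not depend on the choice of $y$.

Consider an annulus or punctured disc above an edge, with coordinate $t$. If $\sigma\ne1$ stabilizes it, then $\sigma t/t-1$ has no zero on it, so $d_y(\sigma)=v_y(\sigma t/t-1)$ is affine along the skeleton. After subdividing the edges, we may therefore assume that all $\delta_i$ are affine on each edge. By Lemma 2 they are continuous on the tree.

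Let $\xi\in D\cup\{\xi_0\}$ be of type 2, let $u$ be a branch at $\xi$, and choose $(y,w)$ above $(\xi,u)$. We write $\partial_u$ for the slope along $u$, and we put
$$q=q(\xi)=\operatorname{codim}V^P,\qquad\kappa(u)=\operatorname{codim}V^{G_w}\ge q.$$
By (A2), the map $C_y/G_y\to C_\xi$ is bijective, hence purely inseparable. So the branches at $\xi$ are the closed points of $C_y/G_y$, and this curve is $\mathbb P^1$ if $\xi\in D$. The representation $V^P$ of $G_y/P$ defines a sheaf $\mathcal G$ on a dense open subset of $C_y/G_y$.

**Lemma 3** *(i) For $i>q$ we have $\partial_u\delta_i=\lambda_{i-q}(\mathcal G,u)\ge0$.*

*(ii) Let $\xi\in D$ and $j\le q$. Then $\partial_u\Phi_j+j=0$ for almost all $u$, and*
$$\sum_u(\partial_u\Phi_j+j)\ge2j.$$

*(iii) Let $\xi\in D$ and let $\infty$ be the branch pointing to $\xi_0$. Then*
$$\sum_{u\ne\infty}\big(\kappa(u)-q+\mathrm{Sw}_u\mathcal G\big)+\mathrm{Sw}_\infty\mathcal G\ge\kappa(\infty)-q.$$

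**Proof of Lemma 3:** For small $\epsilon>0$, the depth function $d'=d_y+\epsilon\dot d_w$ refines $d_y$.

(i) Outside $P$, the function $d'$ is $\epsilon$ times the pullback of the function $\iota_w$ of $G_y/P$, extended by zero. On $P$ it takes larger values. Hence $\delta_i(d')=|P|\,\epsilon\,\delta_{i-q}(\iota_w)$ for $i>q$, where the right side is computed for $V^P$. Divide by $|G_w|\epsilon$ and use (1).

(ii) For almost all $w$ we have $G_w=P$ and $\dot d_w=-1$ on $P\setminus1$. Then $\partial_u\delta_i=-1$ for $i\le q$.

For arbitrary $w$, Lemma 1 gives
$$|G_w|(\partial_u\Phi_j+j)\ge\sum_{i\le j}\big(L_i(\dot d_w)+|G_w|\big),$$
and Lemma 2 gives
$$L_i(\dot d_w)+|G_w|=\sum_{\sigma\in G_w\setminus P}i_w(\sigma)+\sum_{\sigma\in P\setminus1}n_{i,\sigma}\operatorname{ord}_w\theta_\sigma.$$
We sum the last expression over all $w$. Let $g$ be the genus of $C_y$. By the Hurwitz formula for $C_y\to C_y/G_y=\mathbb P^1$, the first term contributes $|P|(2g-2)+2|G_y|$. A vector field has degree $2-2g$, so the second term contributes $|P|(2-2g)$. The total is $2|G_y|$. Since $\sum_{w\mapsto u}|G_w|=|G_y|$ for each $u$, this proves (ii).

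(iii) Extend $\mathcal G$ by direct image to $\mathbb A^1=\mathbb P^1\setminus\{\infty\}$. By the Grothendieck–Ogg–Shafarevich formula [SGA5, X], the Euler characteristic of this sheaf is $r-q$ minus the left side of (iii). Since $H^2$ vanishes on $\mathbb A^1$, the Euler characteristic is at most $\dim V^{G_y}\le r-\kappa(\infty)$. $\blacksquare$

### Step 3. The leading coefficient.

Let $\Omega$ be an algebraically closed field with a morphism $\operatorname{Spec}\Omega\to S$. Let $x_1\in Z(\Omega)$ and let $z$ be a uniformizer of $X_\Omega$ at $x_1$. We consider all valued fields $K\supset\Omega$ as in Step 2, and take for $D$ the disc containing $x_1$. For large $\rho$, let $\xi_\rho$ be the point of the infinite edge leading to $x_1$ at which $z$ has valuation $\rho$.

**Lemma 4** *The function $\Phi_j$ has slope $\mathrm{sw}_j(x_1)$ on the edge leading to $x_1$. If $j$ is a break index at $x_1$, there is an element $\gamma=\gamma_j(x_1,z)\in\Omega^\times\otimes\mathbb Q$, independent of $K$ and $v$, such that*
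$$\Phi_j(\xi_\rho)=\mathrm{sw}_j(x_1)\,\rho+v(\gamma)\qquad(\rho\gg0).$$
*Replacing $z$ by $cz+\cdots$ multiplies $\gamma$ by $c^{-\mathrm{sw}_j(x_1)}$.*

**Proof of Lemma 4:** The cover $Y$ is defined over $\Omega$. Choose a point above $x_1$, with stabilizer $I$, uniformizer $t$ and depth function $\iota$. Write
$$z=\beta t^{|I|}+\cdots,\qquad\sigma t/t-1=\alpha_\sigma t^{\iota(\sigma)}+\cdots\quad(\sigma\in I\setminus1),$$
with $\beta,\alpha_\sigma\in\Omega^\times$. At the point above $\xi_\rho$ where $t$ has valuation $\epsilon\gg0$, we have $\rho=|I|\epsilon+v(\beta)$. By (2), the depth function there is
$$d(\sigma)=\iota(\sigma)\epsilon+v(\alpha_\sigma)\ \text{ on }I\setminus1,\qquad d=0\ \text{ outside }I.$$
So $\Phi_j(d)=\epsilon\,\Phi_j(\iota)+O(1)$, and the first claim follows from (1).

Suppose that $\operatorname{char}\Omega=p>0$. Then $\iota$ is admissible and $d$ refines $\iota$. Let $P=G_{0+}(\iota)$ be the wild inertia group and let $q=\operatorname{codim}V^P$. For $\sigma\in I\setminus P$ the element $\alpha_\sigma$ is algebraic over $\mathbb F_p$, so $d$ vanishes outside $P$. Hence $\delta_i(d)=\delta_i(\iota)=0$ for $i>q$.

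Since $j$ is a break index, the equality case of Lemma 1 applies to $\min(j,q)$. It gives rational numbers $n_\sigma$, independent of $v$, with
$$\Phi_j(d)=\sum_{\sigma\in P\setminus1}n_\sigma d(\sigma),\qquad\sum_{\sigma\in P\setminus1}n_\sigma\iota(\sigma)=|I|\,\mathrm{sw}_j(x_1).$$
We take $\gamma=\beta^{-\mathrm{sw}_j(x_1)}\prod_\sigma\alpha_\sigma^{n_\sigma}$.

Suppose that $\operatorname{char}\Omega=0$. Then $\mathrm{sw}_j(x_1)=0$, and $\alpha_\sigma+1$ is a root of unity of the same order as $\sigma$. If $\operatorname{char}k=p>0$, then $d(\sigma)=v(p)/(p^h-p^{h-1})$ for $\sigma\in I$ of order $p^h>1$, and $d(\sigma)=0$ for all other $\sigma\ne1$. By homogeneity, $\Phi_j(d)=g_p\,v(p)$ for a rational number $g_p$ which depends only on $I$, $V$, $j$ and $p$. If $|I|$ is invertible in $k$, then $\Phi_j(d)=0$. We take $\gamma=\prod p^{g_p}$, the product over the primes dividing $|I|$. $\blacksquare$

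### Step 4. The integral formula.

We return to the setting of Step 2. Let $u_0$ be the branch at $\xi_0$ which enters $D$. By an **inward branch** we mean $u_0$, or a branch other than $\infty$ at a vertex. Such a branch $u$ enters an open disc $D_u$. We call $u$ **marked** if $D_u$ contains some $x_m$. Define
$$e_j(u)=\sum_{x_m\in D_u}c_j(x_m)-j-\partial_u\Phi_j.$$

The torsor of bases is étale over $U_O$. So at $\xi_0$ we have $P=1$ and $\Phi_j(\xi_0)=0$, and $\mathcal G$ is the special fibre of $\mathcal F$. By Lemma 3(i),
$$e_j(u_0)=\sum_{m=1}^nc_j(x_m)-c_j(x).\tag{3}$$

If $D_u$ contains a vertex, then $u$ starts an edge which ends at a vertex $\xi$. For the branch $\infty$ at $\xi$ we have $\partial_\infty\Phi_j=-\partial_u\Phi_j$ and $\kappa(\infty)=\kappa(u)$. Lemma 3(ii) can therefore be rewritten as
$$e_j(u)\ge\sum_{u'}e_j(u')\qquad(j\le q(\xi)),\tag{4}$$
where $u'$ runs through the inward branches at $\xi$.

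**Lemma 5** *If $u$ is not marked, then $e_j(u)\ge0$ for $0\le j\le\kappa(u)$.*

**Proof of Lemma 5:** We use induction on the number of vertices in $D_u$.

Suppose that there is none. Then the branch $w$ above $u$ enters an open unit disc, with coordinate $t$, on which $G_w$ acts freely. For $\sigma\in G_w\setminus1$ the function $\sigma t-t$ has no zero, so its valuation is constant. By (2), $\dot d_w(\sigma)=-1$. Lemma 2 now forces $G_w=P$. Thus $\kappa(u)=\operatorname{codim}V^P$, and $\partial_u\delta_i=-1$ for $i\le\kappa(u)$. So $e_j(u)=0$ for $j\le\kappa(u)$.

Otherwise, let $\xi$ be as in (4) and let $q=q(\xi)$. Since $q\le\kappa(u')$ for all $u'$, induction and (4) prove the claim for $j\le q$. For $j\ge q$, Lemma 3(i) gives
$$e_j(u)=e_q(u)-(j-q)+\sum_{i\le j-q}\lambda_i(\mathcal G,\infty),$$
$$e_j(u')=e_q(u')-(j-q)-\sum_{i\le j-q}\lambda_i(\mathcal G,u').$$
The first expression is concave in $j$, so it remains to treat $j=\kappa(u)$.

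At any branch $u''$ at $\xi$, the sheaf $\mathcal G$ has at most $\kappa(u'')-q$ non-zero slopes. So the inductive inequality $e_{\kappa(u')}(u')\ge0$ reads
$$e_q(u')\ge\kappa(u')-q+\mathrm{Sw}_{u'}\mathcal G.$$
By (4) and Lemma 3(iii), we get
$$e_{\kappa(u)}(u)\ge\sum_{u'}\big(\kappa(u')-q+\mathrm{Sw}_{u'}\mathcal G\big)-(\kappa(\infty)-q)+\mathrm{Sw}_\infty\mathcal G\ge0.\qquad\blacksquare$$

**Lemma 6** *If $u$ is marked, then $e_j(u)\ge0$ for all $j\le r$. Along the path from $\xi_0$ to any $x_m$, the numbers $e_j$ of the successive edges do not increase, and the last one is $0$.*

**Proof of Lemma 6:** We use the same induction. If $D_u$ contains no vertex, then $u$ starts an infinite edge, and $e_j(u)=0$ by Lemma 4.

Otherwise, let $u_1,\dots,u_h$ be the marked inward branches at $\xi$. We have $h\ge1$. It suffices to show that
$$A_j=e_j(u)-e_j(u_1)-\cdots-e_j(u_h)$$
is non-negative. For $j\le q(\xi)$ this follows from (4) and Lemma 5. For $j>q(\xi)$, Lemma 3(i) gives
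$$A_j-A_{j-1}=(h-1)+\partial_\infty\delta_j+\partial_{u_1}\delta_j+\cdots+\partial_{u_h}\delta_j\ge0.\qquad\blacksquare$$

Let $z$ be a local equation on $X_O$, near $x$, of the section through $x_1$. It is a coordinate on $D$.

**Proposition 1** *For every $j$ we have*
$$c_j(x)\le\sum_{m=1}^nc_j(x_m).\tag{5}$$
*Suppose that $j$ is a break index at $x_1$, and put*
$$\Delta=\gamma_j(x_1,z)^{-1}\prod_{m=2}^nz(x_m)^{c_j(x_m)}\in K^\times\otimes\mathbb Q.$$
*Then $v(\Delta)\ge0$, and $v(\Delta)=0$ if and only if (5) is an equality.*

**Proof of Proposition 1:** Inequality (5) follows from (3) and Lemma 6.

Parametrize the path from $\xi_0$ to $x_1$ by $\rho=v(z)\in[0,\infty)$, and let $e(\rho)$ be the value of $e_j$ on the edge containing $\rho$. Away from the vertices,
$$e(\rho)=\sum_{m\ge2,\ v(z(x_m))>\rho}c_j(x_m)+\mathrm{sw}_j(x_1)-\frac{d\Phi_j}{d\rho}.$$
Since $\Phi_j(\xi_0)=0$, Lemma 4 gives
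$$\int_0^\infty e(\rho)\,d\rho=\sum_{m\ge2}c_j(x_m)\,v(z(x_m))-v(\gamma)=v(\Delta).$$
By Lemma 6, the step function $e$ is non-negative and non-increasing. So its integral is non-negative, and it vanishes exactly when the first value $e_j(u_0)$ vanishes. $\blacksquare$

### Step 5. The divisors $R_{i,j}$ and the end of the proof.

Let $T\subset S$ be an integral closed subscheme, and let $\Omega$ be an algebraic closure of its function field. From now on $x_1,\dots,x_n$ denote all the points of $Z(\Omega)$.

Let $T'$ be the normalization of $T$ in a sufficiently large finite extension of its function field. It is finite over $T$, because $S$ is excellent. The $x_i$ extend to sections of $X_{T'}\to T'$, and by flatness these sections cover $Z_{T'}$. For $m\ne i$, the equation $x_i=x_m$ defines an effective Cartier divisor $E_{im}$ on $T'$.

Let $j$ be a break index at $x_i$. Locally on $T'$, choose an equation $z$ of the section $x_i$. We take the extension large enough that a power of $\gamma_j(x_i,z)$ is a rational function on $T'$. By Lemma 4, the expression $\gamma_j(x_i,z)(dz)^{\mathrm{sw}_j(x_i)}$ does not depend on $z$. So the divisors of the $\gamma_j(x_i,z)$ glue to a $\mathbb Q$-Cartier divisor $\Gamma_{i,j}$, of class $\mathrm{sw}_j(x_i)\cdot x_i^*\omega_{X/S}$. Define
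$$R_{i,j}=\sum_{m\ne i}c_j(x_m)E_{im}-\Gamma_{i,j}.\tag{6}$$

**Claim:** *The divisors $R_{i,j}$ are effective. Let $s$ be a geometric point of $T'$ and let $x=x_i(s)$. Then for all $j$,*
$$c_j(x)\le\sum_{m:\ x_m(s)=x}c_j(x_m).\tag{7}$$
*If $j$ is a break index at $x_i$, then (7) is an equality if and only if $s\notin\operatorname{Supp}R_{i,j}$.*

**Proof of Claim:** There is nothing to prove at the generic point. At any other point, choose a discrete valuation of the function field of $T'$ which dominates $\mathcal O_{T',s}$ [EGA, II, 7.1.7]. Extend it to $\Omega$ and let $K$ be the completion. Slopes do not change under extensions of algebraically closed fields, so (7) is (5).

If $x_m(s)=x$, then $z(x_m)$ is a local equation of $E_{im}$ at $s$. Otherwise $E_{im}$ does not contain $s$. So the element $\Delta$ of Proposition 1, formed at $x_i$, is a local equation of $R_{i,j}$.

Applying Proposition 1 at the points of codimension $1$ of the normal scheme $T'$, we see that $R_{i,j}$ is effective. A power of $\Delta$ therefore lies in $\mathcal O_{T',s}$, and it is a unit exactly when $v(\Delta)=0$. The Claim follows from Proposition 1.

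Both sides of (7) are concave in $j$. The right side is affine between consecutive elements of the set formed by $0$ and the break indices of the $x_m$ which occur. Hence:

$(*)$ *If (7) is an equality at all these break indices, then it is an equality for all $j$.*

We prove (a). On a dense open subset of $T'$, the sections $x_i$ are disjoint and all $R_{i,j}$ vanish. By the Claim and $(*)$, the slopes at $x_i(s)$ are there the same as at $x_i$. So the collection of all slope sequences is constant on a dense open subset of $T$. By Noetherian induction, the functions $N_j$ and the sets $S_Q$ and $S_\nu$ are constructible. Summing (7) over $x$ shows that $N_j$ does not increase under specialization. Hence $N_j$ is lower semicontinuous.

We prove (b). Let $W$ be $S_Q$ with $Q=(a,b)$, or $S_\nu$. Let $T$ be an irreducible component of $\overline W$. Since $W$ is constructible, it contains the generic point of $T$. Put
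$$R=\sum_iR_{i,a}\quad\text{if }W=S_Q,\qquad R=\sum_i\ \sum_{j\text{ a break index at }x_i}R_{i,j}\quad\text{if }W=S_\nu.$$
We check that the preimage of $W$ in $T'$ is $T'\setminus\operatorname{Supp}R$. For $S_\nu$ this follows from the Claim and $(*)$. For $S_Q$, the Claim shows that $N_a(s)=b$ exactly when $s\notin\operatorname{Supp}R$. At such a point, if $a<r$, then (7) gives
$$2c_a(x)=\sum_{x_m(s)=x}2c_a(x_m)>\sum_{x_m(s)=x}\big(c_{a-1}(x_m)+c_{a+1}(x_m)\big)\ge c_{a-1}(x)+c_{a+1}(x).$$
So $a$ is a break index at every $x$, as required.

In particular, $W\cap T$ is open in $T$ for each component $T$, so $W$ is open in $\overline W$. We descend affineness from the normalizations, as in [Va06] and [Li14]. We may assume that $S$ is affine. Each $T'\setminus\operatorname{Supp}R$ is the complement of an effective Cartier divisor in an affine scheme, so it is affine. The disjoint union of these schemes is finite and surjective over $W$. By Chevalley's theorem [EGA, II, 6.7.1], $W$ is affine.

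For (c), take $T=S$. Line bundles on a semilocal scheme are trivial, so locally on $S$ a positive multiple of $R$ is the divisor of a function $f$ on $T'$. Since $S$ is normal, the norm of $f$ is a regular function on $S$. The zero set of $f$ is the full preimage of $S\setminus W$, so the zero set of the norm is $S\setminus W$. Theorem 4 is proved. $\blacksquare$

**First application: the largest slope in mixed characteristic.**

Theorem 2 is stated in [Hu23] for quasi-finite $Z$. Our result also holds in that generality.

**Corollary 1** *(i) Theorem 4(a) remains true if $Z$ is only quasi-finite and flat over $S$.*

*(ii) In the setting of Step 2, assume that the generic fibre of $\mathcal F$ is tame, as it is when $\operatorname{char}K=0$. Then all slopes at $x$ are at most $n-1$.*

**Proof of Corollary 1:** (i) The scheme $Z$ is finite over a dense open subset of each integral subscheme of $S$, which gives constructibility. Let $s\in S$. After passing to an étale neighbourhood of $s$, we have $Z=Z_1\sqcup Z_2$, where $Z_1$ is finite and $Z_2$ has no point above $s$ [EGA, IV, 18.12.1]. The function $N_j$ of the pair $(X\setminus Z_2,Z_1)$ is lower semicontinuous. It is at most the function $N_j$ of $(X,Z)$, and the two agree at $s$. So the latter is lower semicontinuous at $s$.

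(ii) This is (5) for $j=1$. $\blacksquare$

Theorem 1 bounds only the average of the slopes by $n-1$. The bound in (ii) is attained. For $p\nmid m$, the classical cover $y^p=1+(\zeta_p-1)^pz^{-m}$ has $m+1$ branch points in $D$, and it reduces to an Artin–Schreier cover of slope $m$.

**Second application: local acyclicity and codimensions of strata.**

**Corollary 2** *Let $S$ be irreducible, with generic point $\eta$.*

*(i) The set $\{N_r<N_r(\eta)\}$ is empty or of pure codimension $1$. If $N_r(s)=N_r(\eta)$ at all points $s$ of codimension $1$, then the extension of $\mathcal F$ by zero is universally locally acyclic over $S$.*

*(ii) Each irreducible component of $\{N_r=b\}$ has codimension at most $N_r(\eta)-b$.*

*(iii) Suppose that $Z$ is a section. Then the codimension of each irreducible component of $S_\nu$ is at most the number of lattice points strictly above $\nu$ and on or below $NP(\eta)$.*

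**Proof of Corollary 2:** Part (i) follows from Theorems 4 and 1, since a pure subscheme is weakly pure.

For (ii) and (iii), let $T\ne S$ be the closure of such a component. It lies in a component $S_1$ of the complement of the corresponding open stratum, and $S_1$ has codimension $1$. On passing from $\eta$ to the generic point of $S_1$, the integer $N_r$ drops in case (ii). In case (iii) the polygon passes strictly below a break point of $NP(\eta)$, which is a lattice point by the Hasse–Arf theorem. So the asserted bound drops by at least $1$. Since $S$ is catenary, we conclude by induction. $\blacksquare$

**Third application: complete families.**

Wild ramification points can collide while $N_r$ stays constant. For example, take $\mathcal L_\psi(1/(z(z-s)^2))$ in characteristic $2$. For $s\neq0$ it has two points with $c_1=2$, and for $s=0$ it has one point with $c_1=4$. Nevertheless, complete families with constant $N_r$ are very restricted.

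**Corollary 3** *Let $C$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$. Let $S$ be an integral proper $k$-scheme and let $X=C\times S$. Assume that $Z$ has degree $d>0$ and that $N_r$ is constant. Then the image of the map $S\to\operatorname{Sym}^dC$ defined by $Z$ has dimension at most $1$. If $g=0$ and $N_r>r$, then this map is constant, and the sheaves $\mathcal F_s$ for $s\in S(k)$ are all isomorphic.*

**Proof of Corollary 3:** Let $B$ be a smooth projective connected curve mapping to $S$. Apply Step 5 to the pullback of the family, replacing $B$ by a finite cover. Since $N_r$ is constant, the Claim gives $R_{i,r}=0$. Taking degrees in (6), we obtain
$$\sum_{m\ne i}c_r(x_m)\deg E_{im}=(2g-2)\,\mathrm{sw}_r(x_i)\deg(x_i:B\to C).\tag{8}$$

If one $x_i$ is constant, then (8) shows that the other maps $x_m:B\to C$ miss its value, so they are constant too. Now take $T=S$ in Step 5. The map $(x_1,\dots,x_n):T'\to C^n$ contracts every curve which $x_1$ contracts. So its image has dimension at most $1$.

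If $g=0$, then both sides of (8) must vanish on every $B$. If there are at least two sections, they are disjoint, and disjoint sections of $\mathbb P^1\times B$ are constant. If there is only one, then $\mathrm{sw}_r(x_1)=N_r-r>0$, and again it is constant. Hence $U=U_0\times S$ for an open subset $U_0\subset\mathbb P^1$. Since $S$ is proper, we have $\pi_1(U)=\pi_1(U_0)\times\pi_1(S)$ [SGA1, X, 1.7], and all the $\mathcal F_s$ are isomorphic. $\blacksquare$

Remark: Several tools in Steps 1 to 4 come from earlier work. The vector fields $\theta_\sigma$ and the coefficients $\alpha_\sigma$ underlie Kato's Swan conductor with differential values [Ka87]. The variation of conductors on analytic curves was studied by Huber [Hub01], Ramero [Ra05] and Bah [Ba22]. The function $d_y$ is the ramification filtration behind Temkin's profile function [Te17], for which Bojković proved harmonicity formulas related to Lemma 3(ii) [Bo19]. Lemmas 3(ii) and 5 are étale counterparts of Kedlaya's subharmonicity and monotonicity for radii of convergence [Ke10, Theorem 11.3.2]. For connections in characteristic $0$, purity of the turning locus along a smooth divisor is due to André [An07].
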